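\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{corQ}}
\newtheorem*{introC}{Corollary \ref{dihedral}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
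\newcommand{\OO}{\mathcal O}\newcommand{\EE}{\mathcal E}\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}\newcommand{\PP}{\mathcal P}\newcommand{\LL}{\mathsf L}
\newcommand{\q}{\mathfrak q}\newcommand{\p}{\mathfrak p}\newcommand{\rr}{\mathfrak r}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\rk}{rk}

\title{Unit Lattices of $p$-Extensions of a Fixed Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be an odd prime and $G$ a finite $p$-group. We determine the $\Z_p[G]$-lattices which occur as $p$-adic unit groups of tamely ramified $G$-extensions of $\Q$: they are those which span the augmentation representation and whose first cohomology is detected by cyclic subgroups. The result extends to other fixed base fields, where the class group enters the criterion, and to certain semidirect products. It follows that every $p$-group of odd order is the Galois group of infinitely many number fields with a local Minkowski unit. We also find the exact set of values of the class number ratio in dihedral extensions of degree $2q$ containing a given quadratic extension without nontrivial $q$th roots of unity.
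\end{abstract}
\maketitle

\section{Introduction}
Let $L/k$ be a Galois extension of number fields with group $G$. The theorem of Dirichlet and Herbrand describes the representation $\OO_L^\times\otimes\Q$. The integral structure of $\OO_L^\times$ is far more delicate, and it governs the class numbers of the subfields of $L$. Indeed, by Brauer \cite{Bra}, each relation $\sum_Hn_H\operatorname{Ind}_H^G1=0$ among permutation characters gives
\begin{equation}\label{brauer}
\prod_Hh_{L^H}^{n_H}=\prod_H\bigl(w_{L^H}/R_{L^H}\bigr)^{n_H},
\end{equation}
where $h$, $w$ and $R$ stand for class number, number of roots of unity and regulator. The right-hand side depends only on the $G$-module $\OO_L^\times$ and on the archimedean decomposition groups. Once $k$ and $G$ are fixed, only finitely many lattices are candidates for the units modulo torsion. Which of them occur, and which values does the ratio \eqref{brauer} take?

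The second question has been studied most closely for dihedral groups. After work of Moser \cite{Mos}, Jaulent \cite{Ja} and Bartel \cite{Ba}, among others, Caputo and Nuccio \cite{CN} expressed the ratio through the cohomology of units and deduced bounds for it; see also \cite{Ca}. They asked whether all values within their bounds are attained \cite[Remark 3.16]{CN}.

Most work on the first question gives restrictions on the lattice, as in \cite{BLM}, or concerns \emph{local Minkowski units}. For $k=\Q$, a totally real field $L$ has such a unit at $p$ if $\EE_L:=\OO_L^\times\otimes\Z_p$, modulo torsion, is isomorphic to $\Z_p[G]/(\sum_gg)$. Burns \cite{Bu} treated abelian groups, and Lee and Lim \cite{LL} products of a cyclic $p$-group and a group of order prime to $p$. Bouazzaoui and Lim \cite{BL} showed that non-abelian $p$-rational $p$-extensions of $\Q$ have no such unit. The strongest realization theorem we know is due to Kataoka and Ozaki \cite{KO}. For $p$ odd and $G$ a $p$-group, they prove that if $(M\otimes\Q_p)\oplus\Q_p$ is free, then $\EE_L\cong M\oplus\Z_p[G]^s$ for some $s$ and some unramified $G$-extension $L/k$. There both $s$ and the base field $k$ come out of the construction.

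Here the base field is given in advance and no summand is added. Let $p$ be an odd prime and $F/k$ an abelian extension whose group $\Delta$ has exponent dividing $p-1$. Assume $\mu_p\not\subseteq F$. Let $G=P\rtimes\Delta$, where $P\neq1$ is any finite $p$-group. By a \emph{$G$-extension} we mean a Galois extension $L/k$ with an identification $\Gal(L/k)=G$ lifting $\Gal(F/k)=\Delta$. It is \emph{tame} if $L/F$ is tamely ramified. The main case is $F=k$ and $G=P$. For a $\Z_p[G]$-lattice $M$, put
\[
\Sha(M)=\Ker\Bigl(H^1(P,M)\longrightarrow\prod_{C\subseteq P\text{ cyclic}}H^1(C,M)\Bigr).
\]
Let $A_F$ be the $p$-class group of $F$. Let $A_F^0$ be the subgroup whose Artin symbols fix the intersection of the $p$-Hilbert class field with $F(\mu_{p^\infty})$. One has $A_F^0=A_F$ as soon as some prime of $F$ above $p$ has absolute ramification index prime to $p$. Write $\Delta_v$ for the decomposition group of a place $v$ in $F/k$.

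\begin{introA}
If $M\cong\EE_L$ for a tame $G$-extension $L$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(M\oplus\Z_p)\otimes\Q_p\cong\bigoplus_{v\mid\infty}\Q_p[G/\Delta_v]$;
\item $\Sha(M)$ is isomorphic to a $\Delta$-submodule of $A_F$.
\end{enumerate}
Conversely, if $M$ satisfies \textup{(i)} and $\Sha(M)$ is isomorphic to a $\Delta$-submodule of $A_F^0$, then $M\cong\EE_L$ for infinitely many tame $G$-extensions $L$.
\end{introA}

Over the rationals this reads as follows.

\begin{introB}
Let $G\ne1$ be a finite $p$-group, with $p$ odd. A $\Z_p[G]$-lattice $M$ is the $p$-adic unit group of a tame $G$-extension of $\Q$ if and only if $(M\oplus\Z_p)\otimes\Q_p\cong\Q_p[G]$ and $\Sha(M)=0$. Infinitely many $G$-extensions of $\Q$ have a local Minkowski unit at $p$.
\end{introB}

The values of \eqref{brauer} are then a matter of algebra (Corollary \ref{pgroups}). For dihedral groups they can be listed.

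\begin{introC}
Let $q\geq3$ be odd and let $F/k$ be a quadratic extension with $w_F$ prime to $q$. Put $r_+=\rk\OO_k^\times$ and $r_-=\rk\OO_F^\times-r_+$. Let $L\supseteq F$ run through the dihedral extensions of $k$ of degree $2q$, and let $K\subseteq L$ have degree $q$ over $k$. Then the values of $h_Lh_k^2/(h_Fh_K^2)$ are exactly the positive rational numbers $c$ such that
\[
-(r_-+1)\,v_\ell(q)\leq v_\ell(c)\leq r_+\,v_\ell(q)\qquad\text{for every prime }\ell.
\]
Each value is taken infinitely often.
\end{introC}

We do not treat $p=2$ or fields $F$ containing $\mu_p$. When $P$ is not cyclic, we do not decide which further lattices arise from wild ramification.

The field $L$ is built by steps of degree $p$, as in the method of Scholz and Reichardt. The difficulty is that twisting one step by a character changes the units to high $p$-adic order, and Chebotarev's theorem controls only the first order. We treat many twists at once, in such a way that the uncontrolled error at the next order is the same for all of them. Each twist anticipates a different error, so one of them succeeds. This argument is inspired by Shafarevich's shrinking procedure (see \cite{SW}) and by Smith's comparison of Selmer groups across families of twists \cite{Sm}. We also borrow, from the proof of Shafarevich's theorem in \cite{SW}, the device of adding two primes with the same self-symbol.

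Section \ref{sec2} collects the tools from Galois cohomology, and Section \ref{sec3} solves the embedding problem on which the proof rests. Theorem \ref{main} is proved in Section \ref{sec4}, and Section \ref{sec5} applies it to class numbers.

\section{Cohomological preliminaries}\label{sec2}
Throughout, $p$, $F/k$ and $\Delta$ are as in the Introduction. In this section and the next we fix an integer $\nu\geq1$ and an identification $\mu_{p^\nu}=\Z/p^\nu$.

\begin{notation}
We write $\Gamma$ for the absolute Galois group of $k$, $\Gamma_K$ for that of an extension $K$, and $\Gamma_v$ for a chosen decomposition group at $v$. A \emph{$p$-field} is a finite Galois extension $K/k$ which contains $F$ and has $p$-power degree over it; it does not contain $\mu_p$. We put $K^+=K(\mu_{p^\nu})$. A \emph{$K$-module} is a finite $\Z/p^\nu[\Gal(K/k)]$-module $A$, and $A^D=\Hom(A,\mu_{p^\nu})$. The simple $K$-modules are the $\F_p(\theta)$, for the characters $\theta\colon\Delta\to\F_p^\times$.

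A finite set $\Sigma$ of places of $k$ is \emph{large} for $K$ if it contains the archimedean places, those above $p$ and those ramified in $K$, and if the primes above it generate the class group of $F$. We write $\GG_\Sigma$ for the Galois group of the maximal extension of $k$ unramified outside $\Sigma$, and $H^1_\Sigma(A)=H^1(\GG_\Sigma,A)$. Let $\KK(K,\Sigma)$ be the finite extension of $K^+$ generated by the $p^\nu$th roots of all elements of $K^\times$ whose valuations outside $\Sigma$ are divisible by $p^\nu$. The group $\Gamma_K$ acts on $\Gal(\KK(K,\Sigma)/K^+)$ through the cyclotomic character.
\end{notation}

Let $\q$ be a prime of $k$ with $\Nm\q\equiv1\pmod{p^\nu}$. Choose a generator $x_\q$ of tame inertia and a Frobenius lift $y_\q$, and put $t_\q=y_\q x_\q^{-1}$. A homomorphism from $\Gamma_\q$ to a group of exponent dividing $p^\nu$ is given by any commuting pair of values at $x_\q,y_\q$. If $\q$ splits completely in $K^+$ and $x_\q$ is suitably normalized, local duality for $K$-modules is
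\begin{equation}\label{local}
\langle\rho,w\rangle_\q=\langle\rho(x_\q),w(y_\q)\rangle-\langle\rho(y_\q),w(x_\q)\rangle.
\end{equation}

We use Poitou--Tate duality \cite[\S8.6]{NSW} in the following form. Let $S$ be large for $K$, let $A$ be a $K$-module, and choose subgroups $\mathcal L_v\subseteq H^1(k_v,A)$ for $v\in S$. The \emph{dual Selmer group} consists of the $w\in H^1_S(A^D)$ orthogonal to every $\mathcal L_v$.
\begin{enumerate}[label=(PT\arabic*)]
\item Local classes $(f_v)_{v\in S}$ come from $H_S^1(A)$, modulo the $\mathcal L_v$, if and only if $\sum_v\langle f_v,w\rangle_v=0$ for all $w$ in the dual Selmer group.
\item If the dual Selmer group is zero, then $H^2(\GG_S,A)\to\prod_{v\in S}H^2(k_v,A)$ is injective.
\end{enumerate}

\begin{lemma}\label{cheb}
Let $K\subseteq\Omega$ be $p$-fields, let $\Sigma$ be large for $K$, and put $\KK=\KK(K,\Sigma)$.
\begin{enumerate}[label=\alph*)]
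\item For a $K$-module $A$, restriction embeds $H^1_\Sigma(A^D)$ in $\Hom_\Gamma(\Gal(\KK/K^+),A^D)$.
\item Given $\sigma\in\Gamma_{K^+}$ and $\tau\in\Gal(\KK/K^+)$, there are infinitely many primes $\q$ for which, with a suitable $\Gamma_\q$, the element $y_\q$ acts as $\sigma$ on $\Omega^+$ and as $\tau$ on $\KK$.
\item There is a finite set $R$ of primes outside $\Sigma$, split completely in $K^+$, such that no nonzero class in any $H^1_\Sigma(\F_p(\theta)^D)$ is trivial at all primes of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gal(\Omega^+/F)$ is the direct product of a $p$-group and of $C_0\cong\Gal(F(\mu_p)/F)\neq1$. The group $C_0$ has order prime to $p$, and acts on $A^D$ and on $\Gal(\KK/K^+)$ through a nontrivial character. Hence $H^1(\Gal(K^+/k),A^D)=0$, and restriction to $\Gamma_{K^+}$ is injective. To see that the classes factor through $\KK$, write $A$ as a quotient of a free module and apply Shapiro's lemma and Kummer theory. This proves a). As $C_0$ acts trivially on $\Gal(\Omega^+/K^+)$, we have $\Omega^+\cap\KK=K^+$. Now b) and c) follow from Chebotarev's theorem.
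\end{proof}

Call $\Sigma$ \emph{ample} for $K$ if it is large, the primes above it generate the class group of $K$, and it contains a set of primes split completely in $K^+$ on which no nonzero class of any $H^1_\Sigma(\F_p(\theta)^D)$ is trivial. By c), every large set is contained in an ample one. An ample set stays ample when primes split completely in $K^+$ are added.

\begin{definition*}
Let $K_1\subseteq\Omega$ be $p$-fields, let $\Sigma$ be large for $K_1$, and let $\sigma\in\Gamma_{K_1^+}$. A finite set $Q$ of primes outside $\Sigma$, with choices of $x_\q,y_\q$, is \emph{admissible} for $(\Sigma,K_1,\Omega,\sigma)$ if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item Each $\q\in Q$ is unramified in $\Omega$ and splits completely in $\KK(K_1,\Sigma)$, and $y_\q$ acts on $\Omega$ as $\sigma$.
\item For every $\theta$, the matrix $(\kappa^\theta_\q(t_{\q'}))_{\q,\q'\in Q}$ is invertible. Here $\kappa_\q^\theta\in H^1_{\Sigma\cup\{\q\}}(\F_p(\theta))$ is the class which is trivial at $\Sigma$ and satisfies $\kappa_\q^\theta(x_\q)=1$.
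\end{enumerate}
\end{definition*}
The class $\kappa_\q^\theta$ exists by (A1) and (PT1). It is unique because $\Sigma$ generates the class group of $F$. Suppose that $Q'$ is admissible for $(\Sigma',K_1,\Omega',\sigma')$, where $\Sigma'\supseteq\Sigma\cup Q$, $\Omega'\supseteq\Omega$ and $\sigma'=\sigma$ on $\Omega$. Then
\begin{equation}\label{union}
Q\cup Q'\text{ is admissible for }(\Sigma,K_1,\Omega,\sigma),
\end{equation}
because the classes attached to $Q'$ are trivial at $Q$, so that the matrices in (A2) are block triangular.

\begin{lemma}\label{lift}
Let $Q$ be a possibly empty admissible set relative to $\Sigma$.
\begin{enumerate}[label=\alph*)]
\item If $w\in H^1_{\Sigma\cup Q}(\F_p(\theta)^D)$ and $w(t_\q)=0$ for all $\q\in Q$, then $w$ is unramified at $Q$.
\item Suppose that $\Sigma$ is ample for $K$ and that $Q$ splits completely in $K^+$. Let $1\to A\to E_1\to E_2\to1$ be exact, and let $\varphi\colon\GG_{\Sigma\cup Q}\to E_2$ make $A$ a $K$-module. If $\varphi$ lifts to $E_1$ locally at each place of $\Sigma\cup Q$, and $\varphi(t_\q)=1$ for $\q\in Q$, then $\varphi$ has a lift $\GG_{\Sigma\cup Q}\to E_1$ which kills all $t_\q$.
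\end{enumerate}
\end{lemma}
\begin{proof}
Reciprocity and \eqref{local} give $\sum_{\q'}\kappa_\q^\theta(t_{\q'})w(x_{\q'})=0$ for every $\q$, and a) follows from (A2).

For b), take $\mathcal L_v=H^1(k_v,A)$ on $\Sigma$, and $\mathcal L_\q=\{\rho:\rho(t_\q)=0\}$ on $Q$. A dual Selmer class kills the $t_\q$ and is trivial at the split primes in the definition of ampleness. For simple $A$, a class with these two properties is zero by a). The same follows for all $A$ by induction on the length, since the decomposition groups at these primes act trivially. Thus a global lift exists by (PT2), and (PT1) allows us to correct its values at the $t_\q$.
\end{proof}

\begin{lemma}\label{pair}
Let $K_1\subseteq K\subseteq\Omega$ be $p$-fields, let $\Sigma$ be large for $K$, and let $\sigma\in\Gamma_{K^+}$. Let $A$ be a $K$-module generated by an element $g$, with $A/\rad A$ simple, and let $I$ be the augmentation ideal of $\Gal(K/K_1)$. For $v\in\Sigma$, let $f_v\in H^1(k_v,A)$ come from $H^1(k_v,IA)$. Then, outside any given finite set, there is a set $Q$ of two primes, admissible for $(\Sigma,K_1,\Omega,\sigma)$, and there is $\rho\in H^1_{\Sigma\cup Q}(A)$ with
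\[
\rho|_v=f_v\quad(v\in\Sigma),\qquad\rho(x_\q)=g,\quad\rho(y_\q)=0\quad(\q\in Q).
\]
\end{lemma}
\begin{proof}
Identify $A/\rad A$ with some $\F_p(\psi)$, so that $g$ maps to $1$. The module $A'=A\oplus\bigoplus_{\theta\neq\psi}\F_p(\theta)$ is generated by $g'=(g,1,\dots,1)$. For $s\in A'$, let $s_\theta$ be its image in $\F_p(\theta)$. Define $b(s)\in A'$ by taking its $A$-component opposite to that of $s$, and choosing $b(s)_\theta\ne\pm(s_\theta-1)$ for $\theta\neq\psi$.

We construct primes $\q_1,\q_2,\dots$ satisfying (A1), and classes $\rho_n\in H^1_{\Sigma\cup\{\q_n\}}(A')$. Writing $s_n=\rho_n(y_{\q_n})$, we require
\[
\rho_n|_v=f_v/2\quad(v\in\Sigma),\qquad\rho_n(x_{\q_n})=g',\qquad\rho_n(y_{\q_i})=\rho_i(y_{\q_n})=b(s_i)\quad(i<n).
\]
Suppose that the first $n-1$ terms have been found, and put $\Sigma_n=\Sigma\cup\{\q_1,\dots,\q_{n-1}\}$. Pairing with the local classes required of $\rho_n$ on $\Sigma_n$ defines a functional $\lambda$ on $H^1_{\Sigma_n}(A'^D)$. Let $T$ be the group of $\KK(K,\Sigma_n)$ over $K^+\KK(K_1,\Sigma)$. We claim that some $\tau\in T$ satisfies
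\begin{equation}\label{tau}
\lambda(w)+\langle g',w(\tau)\rangle=0\quad\text{for all }w.
\end{equation}
By duality of finite abelian groups, it suffices to show that $\lambda(w)=0$ whenever $w(T)$ is orthogonal to $g'$. In that case the submodule $w(T)$ is zero, so $w|_{\Gamma_{K^+}}$ factors through $K^+\KK(K_1,\Sigma)$. Hence $w$ is unramified at the $\q_i$, which therefore contribute nothing to $\lambda(w)$. Moreover $\Gamma_{K_1}$ acts on $w(\Gamma_{K^+})$ through the cyclotomic character, so this group is orthogonal to $IA$. By Lemma \ref{cheb}~a), the image of $w$ in $H^1_{\Sigma_n}((IA)^D)$ is zero. Thus $\Sigma$ contributes nothing either, and the claim follows.

The map $(\rho_i)_{i<n}\colon\Gamma_{\Omega^+}\to A'^{\,n-1}$ is onto, as one sees from the inertia groups at the $\q_i$. So there is $\sigma_n\in\sigma\Gamma_{\Omega^+}$ with $\rho_i(\sigma_n)=b(s_i)$ for $i<n$. By Lemma \ref{cheb}~b), we can choose $\q_n$ so that $y_{\q_n}$ acts as $\sigma_n$ on $\Omega$ and on the fields cut out by the $\rho_i$, and as $\tau$ on $\KK(K,\Sigma_n)$. Then $\rho_n$ exists by \eqref{tau} and (PT1), with the unramified classes as $\mathcal L_{\q_n}$. Multiplying $y_{\q_n}$ by a power of $x_{\q_n}$, we also arrange that $(s_n)_\psi=0$.

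Choose $i<n$ with $s_i=s_n=s$. Let $Q=\{\q_i,\q_n\}$, and let $\rho$ be the $A$-component of $\rho_i+\rho_n$. It has the required local values. The image of $\rho_n$ in $\F_p(\theta)$ is $\kappa_{\q_n}^\theta$, and likewise for $\rho_i$. So the determinant in (A2) is $(s_\theta-1)^2-b(s)_\theta^2$. This is $1$ for $\theta=\psi$, and is nonzero by construction for the other $\theta$.
\end{proof}

\section{An embedding problem with controlled ramification}\label{sec3}
Let $E$ be a finite group with a surjection onto $\Delta$ whose kernel $E_p$ has exponent dividing $p^\nu$. Let $N\subseteq V\subseteq E_p$ be normal subgroups of $E$, and suppose that $N$ is the normal closure \emph{in $E_p$} of an element $g\neq1$. We are given:
\begin{itemize}
\item a surjection $\bar\varphi\colon\Gamma\to E/[V,N]$ lifting $\Gamma\to\Delta$, whose quotients $E/N$ and $E/V$ cut out fields $K$ and $K_1$;
\item a set $\Sigma$, large for the field cut out by $\bar\varphi$, and lifts $\varphi_v\colon\Gamma_v\to E$ of $\bar\varphi$ for $v\in\Sigma$;
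\item a $p$-field $\Omega$ containing that field, and $\sigma\in\Gamma$ which fixes $\mu_{p^\nu}$ and satisfies $\bar\varphi(\sigma)\equiv g$.
\end{itemize}

\begin{theorem}\label{embed}
There are a nonempty set $Q$, admissible for $(\Sigma,K_1,\Omega,\sigma)$, and a homomorphism $\varphi\colon\GG_{\Sigma\cup Q}\to E$ such that
\begin{enumerate}[label=\alph*)]
\item $\varphi\equiv\bar\varphi\pmod N$;
\item $\varphi|_{\Gamma_v}$ is conjugate to $\varphi_v$ under $N$, for $v\in\Sigma$;
\item $\varphi(t_\q)=1$ and $\varphi(x_\q)\equiv g\pmod{[V,N]}$, for $\q\in Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
We argue by induction on the nilpotency class $c$ of $N$, for all data at once. Adding places with unramified $\varphi_v$, we may assume that $\Sigma$ is ample for $K$. The $K$-module $A=N/[N,N]$ is generated by $g$ under $E_p$, so $A/\rad A$ is simple. In the notation of Lemma \ref{pair}, $IA=[V,N]/[N,N]$.

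Suppose that $c=1$. By Lemma \ref{lift}, $\bar\varphi$ has a lift $\varphi_0\colon\GG_\Sigma\to E$. Enlarge $\Omega$ to contain the field it cuts out. At $v\in\Sigma$, the lifts $\varphi_v$ and $\varphi_0$ differ by a class $f_v$ with values in $IA$. Apply Lemma \ref{pair} with the generator $\varphi_0(\sigma)$. Then $\varphi=\rho\varphi_0$ sends both $x_\q$ and $y_\q$ to $\varphi_0(\sigma)$, and it has the required properties.

Now let $c\geq2$. Let $B=\gamma_c(N)$ be the last nontrivial term of the lower central series. It is a $K$-module contained in $[N,N]$. Choose cocycles $f_{j,v}\colon\Gamma_v\to B$, for $1\leq j\leq n$, so that the families $(f_{j,v})_v$ represent all elements of $\prod_{v\in\Sigma}H^1(k_v,B)$.

\emph{Step 1: a family of twists.} Apply Lemma \ref{pair} $n$ times, with $K$ in place of $K_1$ and with $f_v=0$. We obtain disjoint sets $Q_j$, admissible for $(\Sigma,K,\Omega,\sigma)$, and cocycles $\rho_j\colon\GG_{\Sigma\cup Q_j}\to A$. The class of $\rho_j$ is trivial at $\Sigma$, and $\rho_j(x_\q)=g$, $\rho_j(y_\q)=0$ on $Q_j$. Put $Q_*=\bigcup_jQ_j$ and $\Lambda=\Z/p^\nu[\Gal(K/k)]$.

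By (A1) and (PT1), for each $\q\in Q_*$ there is $\kappa_\q\in H^1_{\Sigma\cup\{\q\}}(\Lambda)$, trivial at $\Sigma$, with $\kappa_\q(x_\q)=1$. Its reductions to the simple modules are the $\kappa_\q^\theta$. So by (A2),
\begin{equation}\label{inv}
(\kappa_\q(t_{\q'}))_{\q,\q'\in Q_j}\text{ is invertible modulo }\rad\Lambda.
\end{equation}
Considering inertia groups again, we find $\sigma'\in\sigma\Gamma_{\Omega^+}$ with $\kappa_\q(\sigma')=0$ for all $\q\in Q_*$. The class $\rho_j-\sum_{\q\in Q_j}\kappa_\q g$ is unramified outside $\Sigma$ and trivial at $\Sigma$. It vanishes on $\Gamma_K$, because $\Sigma$ generates the class group of $K$. Hence $\rho_j(\sigma')=0$ as well.

\emph{Step 2: a fibre power.} Let $\tilde E\subseteq E^n$ consist of the tuples whose entries are congruent modulo $N$, and put $\tilde V=\tilde E\cap V^n$. The normal closure of $\diag g$ in $\tilde E\cap E_p^n$ is
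\[
\tilde N=\diag(N)\,[N,N]^n,
\]
and it is normal in $\tilde E$. Taking commutators gives
\begin{equation}\label{comm}
[\tilde V,\tilde N]=\diag([V,N])\,[N,N]^n,\qquad\gamma_i(\tilde N)\subseteq\diag(\gamma_i(N))\,\gamma_{i+1}(N)^n.
\end{equation}
In particular $\tilde N/\diag B$ has class less than $c$, while $B^n\subseteq[\tilde V,\tilde N]$.

Define $\bar\Phi\colon\Gamma\to\tilde E/[\tilde V,\tilde N]$ by $\bar\Phi(\gamma)=(\rho_j(\gamma)e)_j$, where $e\in E$ is any lift of $\bar\varphi(\gamma)$. By \eqref{comm}, this is a well-defined homomorphism. It is onto: it maps onto $E/N$, and the inertia at $Q_j$ normally generates the $j$th copy of $N$. Moreover $\bar\Phi(\sigma')\equiv\diag g$.

We specify local lifts of $\bar\Phi$ to $\tilde E$ on $\Sigma'=\Sigma\cup Q_*$. At $v\in\Sigma$ each $\rho_j$ is a coboundary, so a suitable $N^n$-conjugate of $(f_{j,v}\varphi_v)_j$ is a lift. At $\q\in Q_j$, send $x_\q$ to the tuple with $g$ in position $j$ and $1$ elsewhere. Send $y_\q$ to a lift of $\bar\Phi(y_\q)$ in $N^n$ whose $j$th entry is $g$. These two tuples commute.

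Let $\Omega'\supseteq\Omega$ be a $p$-field containing the fields cut out by $\bar\Phi$ and by the $\kappa_\q$. Apply the induction hypothesis to $\tilde E/\diag B$, with the images of $\tilde N$ and $\tilde V$, and with $\Sigma',\Omega',\sigma'$. Since $\tilde E/\tilde V=E/V$, it gives a set $Q'$ admissible for $(\Sigma',K_1,\Omega',\sigma')$ and a homomorphism to $\tilde E/\diag B$. The set $\Sigma'$ is ample for $K$. So Lemma \ref{lift}~b) lifts this homomorphism to
\[
\Phi\colon\GG_{\Sigma'\cup Q'}\longrightarrow\tilde E,\qquad\Phi(t_\q)=1\quad(\q\in Q').
\]
At each $v\in\Sigma'$, up to conjugation by $N^n$, the map $\Phi$ is the specified local lift multiplied by a cocycle $e_v$ with values in $\diag B$. The point is that this error is the same in all $n$ coordinates.

\emph{Step 3: choice of a coordinate.} Choose $j$ such that $f_{j,v}$ is cohomologous to $-e_v$ for every $v\in\Sigma$. Let $\varphi'$ be the $j$th coordinate of $\Phi$. It satisfies a) and b), and it satisfies c) on $Q'$. For $\q\in Q_*\setminus Q_j$ we have $\varphi'(x_\q)\in B$. For $\q\in Q_j$ we have $\varphi'(t_\q)\in B$ and $\varphi'(x_\q)\equiv g\pmod{[N,N]}$.

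Consider $\kappa=\sum_{\q\in Q_*}\kappa_\q b_\q$, with $b_\q\in B$. For $\q\notin Q_j$, take $b_\q=-\varphi'(x_\q)$. By \eqref{inv}, the remaining $b_\q$ can be chosen so that $\kappa(t_\q)=-\varphi'(t_\q)$ on $Q_j$. The class $\kappa$ is trivial at $\Sigma$. It is also trivial at $Q'$, because there it is unramified and Frobenius acts on $\Omega'$ as $\sigma'$. Therefore $\varphi=\kappa\varphi'$ is unramified outside $\Sigma\cup Q$, where $Q=Q_j\cup Q'$, and it satisfies a), b) and c). The set $Q$ is admissible by \eqref{union}.
\end{proof}

\section{Unit lattices}\label{sec4}
We return to the group $G=P\rtimes\Delta$, and write $|P|=p^a$.

\begin{notation}
Multiplicative groups are written additively when convenient. For a number field $L$, put $\hat L^\times=L^\times\otimes\Z_p$; for a local field or algebra, the hat denotes $p$-completion. Divisors have coefficients in $\Z_p$. For a lattice $Y$, put $Y^*=\Hom(Y,\Z_p)$. For a subgroup $H$, put $\Nm_H=\sum_{h\in H}h$.
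\end{notation}

The necessity of the conditions comes from a classical exact sequence; compare \cite[Proposition 3.5]{CN}.

\begin{proposition}\label{nec}
If $L$ is a tame $G$-extension, then $\Sha(\EE_L)$ embeds $\Delta$-equivariantly in $A_F$.
\end{proposition}
\begin{proof}
The group $H^1(P,\OO_L^\times)$ is that of invariant principal ideals of $L$ modulo principal ideals of $F$. Its map to the cohomology of the unit id\`eles is the map to invariant ideals modulo ideals of $F$. The kernel of this map is the capitulation kernel of $L/F$, which lies in $A_F$. Locally, $H^1$ of the units injects into $H^1$ of the inertia group, since units are cohomologically trivial in unramified extensions. The inertia groups are cyclic, so $\Sha(\EE_L)$ lies in the kernel.
\end{proof}

We next use Theorem \ref{embed} to alter the valuations of $\Sigma$-units. Let $\bar G$ be a quotient of $G$ by a subgroup of $P$. Let $Z=\langle z\rangle$ be a normal subgroup of $\bar G$ of order $p$, and put $\omega=z-1$. Let $L_0$ be a $\bar G$-extension which is ramified over $L'=L_0^Z$ at some prime not above $p$. Let $\Sigma$ be large for $L_0$ and generate its class group. Put $Y(L)=\OO_{L,\Sigma}^\times\otimes\Z_p$ and $Y=Y(L_0)$. Let $\val\colon Y\to D$ be the divisor map, where $D$ is the group of divisors of $L_0$ supported above $\Sigma$.

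Let $R_0\subseteq\Sigma$ consist of primes split completely in $L_0$, and let $D_0$ be the part of $D$ above $R_0$. Call $h\in\Hom_{\bar G}(Y,D_0)$ \emph{small} if its coefficient at each prime lies in $\omega Y^*$.

\begin{proposition}\label{perturb}
Let $h$ be small, and suppose that $\val+h$ has finite cokernel. Then there are a $\bar G$-extension $L\supseteq L'$, equivariant isomorphisms $L\otimes k_v\cong L_0\otimes k_v$ for $v\in\Sigma$, and a $\bar G$-isomorphism $\iota\colon Y\to Y(L)$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item $\val\circ\iota=\val+h$.
\item At $v\in\Sigma\setminus R_0$, the elements $\iota(\alpha)$ and $\alpha$ differ by a $p^a$th power of a local unit.
\item Some prime outside $\Sigma$ ramifies in $L$. Every such prime $\q$ has $\Nm\q\equiv1\pmod{p^a}$, has decomposition and inertia group $Z$, and the elements of $Y(L)$ are $p^a$th powers above it.
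\end{enumerate}
\end{proposition}
\begin{proof}
Choose $c\geq0$ and an equivariant map $s\colon D\to Y$ with $(\val+h)s=p^c$. Put $n=2a+c$ and $\nu=n+a$. Choose $R$ as in Lemma \ref{cheb}~c), for $L_0$ and $\Sigma$. Put
\[
U=\bigoplus_{r\in R}(\OO_{L_0}\otimes\OO_{k_r})^\times/p^n,\qquad J=U\oplus\bigoplus_{v\in\Sigma}(L_0\otimes k_v)^\times/p^n.
\]
The module $U$ is free over $\Z/p^n[\bar G]$. Let $H$ be the maximal abelian extension of $L_0$ of exponent dividing $p^n$ which is unramified outside $\Sigma\cup R$. Put $B=\Gal(H/L_0)$ and $E=\Gal(H/k)$. Class field theory gives an exact sequence
\[
Y/p^n\xrightarrow{\ \loc\ }J\xrightarrow{\ \rec\ }B\longrightarrow0.
\]
The map $Y/p\to U/p$ is injective. Otherwise its kernel would contain a nonzero vector fixed by $P$ which is an eigenvector for $\Delta$. Since $\mu_p\not\subseteq L_0$, such a vector comes from $F^\times/p$. It then gives a nonzero class in some $H^1_\Sigma(\F_p(\theta)^D)$ trivial at $R$, which is impossible. Thus $Y/p^n$ embeds in $U$.

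Use uniformizers of $k$ to regard $D_0/p^n$ as a submodule of $J$. As $h$ is small, it is a map to the free module $D_0$ followed by an endomorphism with image $\omega D_0$. Since $\Z/p^n[\bar G]$ is self-injective, $h$ extends to $\tilde h\colon U\to\omega(D_0/p^n)$. Extend $\tilde h$ by zero to $J$. Then $\tilde h^2=0$, and the map $\rec'=\rec\circ(1-\tilde h)$ has kernel
\begin{equation}\label{kernel}
\{\loc\alpha+h(\alpha):\alpha\in Y\}\cong Y/p^n.
\end{equation}

Let $V=\Gal(H/L')$. By the ramification hypothesis, the image of $\Gamma_{L'^+}$ in $V$ maps onto $Z$. Choose a complement $\Delta\subseteq E$, and a minimal $\Delta$-stable subgroup of this image mapping onto $Z$. By Maschke's theorem and minimality its Frattini quotient is $Z$, so it is cyclic, say generated by $g$. The normal closure $N$ of $g$ in $\Gal(H/F)$ is normal in $E$, and $[V,N]=\omega B$.

Let $\bar\varphi\colon\Gamma\to E/\omega B$ be the natural map, and let $\sigma\in\Gamma_{L'^+}$ map to $g$. For $v\in\Sigma$, let $\varphi_v$ be the natural map to $E$. For $r\in R$, change the natural value of $x_r$ by an element of $\omega B$, so that the reciprocity map on $U$ becomes $\rec'$. Theorem \ref{embed}, applied with $\Sigma\cup R$ and $\Omega=H$, gives $Q$ and $\varphi$. Let $L$ be the field cut out by $\varphi$ modulo $B$. It is a $\bar G$-extension containing $L'$, and it is locally isomorphic to $L_0$ at $\Sigma\cup R$. Under these isomorphisms, the reciprocity map of $\varphi|_{\Gamma_L}$ induces $\rec'$ on $J$.

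Let $\alpha\in Y(L)$. Modulo a prime above $\q\in Q$, we have $\alpha^p\equiv\Nm_{L/L'}\alpha$. By (A1), this norm is a local $p^\nu$th power. So $\alpha$ is a local $p^n$th power, which proves c). Global reciprocity now shows that $\loc Y(L)\subseteq\Ker\rec'$.

The map $Y(L)/p\to U/p$ is also injective. Indeed, a nonzero kernel would give, as above, a nonzero class $w\in H^1_{\Sigma\cup Q}(\F_p(\theta)^D)$ trivial at $R$. This class becomes trivial in the completions of $L$ above $Q$, so it kills every $t_\q$. By Lemma \ref{lift}~a) it lies in $H^1_\Sigma(\F_p(\theta)^D)$, a contradiction. Since $Y(L)$ and $Y$ have the same rank, \eqref{kernel} yields an isomorphism $\iota_n\colon Y/p^n\to Y(L)/p^n$ with $\loc\circ\iota_n=\loc+h$.

The group $H^1(\bar G,\Hom(Y,Y(L)))$ is killed by $p^a$. Hence some equivariant $\iota_0\colon Y\to Y(L)$ is congruent to $\iota_n$ modulo $p^{n-a}$; this is Maranda's argument. It is an isomorphism, and $\val\circ\iota_0=\val+h+p^{a+c}d$ for some equivariant $d\colon Y\to D$. The map $\iota=\iota_0\circ(1+p^asd)^{-1}$ satisfies a). It is congruent to $\iota_n$ modulo $p^a$, which together with a) gives b).
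\end{proof}

From now on, $M$ is a lattice satisfying the hypotheses of the converse part of Theorem \ref{main}. Embed $M$ in a free $\Z_p[G]$-module $\PP$ with torsion-free quotient, and let $X\subseteq\PP^*$ be the annihilator of $M$. Because the exponent of $\Delta$ divides $p-1$, there is a chain $P=P_0\supset P_1\supset\dots\supset P_a=1$ of normal subgroups of $G$ with successive quotients of order $p$.

\begin{definition*}
Let $L$ be a $G/P_s$-extension and $\pi\in\Hom_G(\PP,\hat L^\times)$. A \emph{model} of $(L,\pi)$ at a finite place $v$ consists of:
\begin{itemize}
\item a Galois $G$-algebra $\LL_v$ over $k_v$, unramified over $F\otimes k_v$ if $v\mid p$, with an identification $\LL_v^{P_s}=L\otimes k_v$;
\item a $G$-map $\pi_v\colon\PP\to\hat\LL_v^\times$ which sends $M$ to units and satisfies $\Nm_{P_s}\circ\pi_v=\pi$.
\end{itemize}
The pair $(L,\pi)$ is a \emph{solution of level $s$} if it has a model at every finite place and $\pi$ induces an injection $\PP_{P_s}/p\to L^\times/p$.
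\end{definition*}

If $v$ is unramified in $L$, there is an unramified algebra $\LL_v$ as above. An algebra $\LL_v$ also exists if $\Nm v\equiv1\pmod{p^a}$ and the decomposition group of $v$ lies in $P/P_s$ and equals the inertia group. In that case some Frobenius lift acts trivially on $L$; send it to $1$, and lift the image of $x_v$ arbitrarily.

\begin{lemma}\label{models}
Fix $\LL_v$. The $G$-maps $\Nm_{P_s}\circ\pi_v$, where $\pi_v$ sends $M$ to units, form a group. This group contains:
\begin{enumerate}[label=\alph*)]
\item every $G$-map whose values are $p^a$th powers of units of $L\otimes k_v$;
\item every $G$-map whose values are units, if $\LL_v$ is unramified over $L\otimes k_v$;
\item every $G$-map whose valuation at a given prime lies in $\Nm_{P_s}X$, if $\LL_v$ is split over $k_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a) and b) the values are norms of units, and $\PP$ is free. In c), write the valuation as $\Nm_{P_s}\xi$ with $\xi\in X$. Subtract the norm of a map with valuation $\xi$, and apply b).
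\end{proof}

\begin{proposition}\label{base}
There is a solution of level $0$.
\end{proposition}
\begin{proof}
Put $\mathcal A=(\PP^*)^P=\Nm_P\PP^*$, so that $\Hom_G(\PP,\hat F^\times)=(\mathcal A\otimes\hat F^\times)^\Delta$. For a cyclic subgroup $C\subseteq P$, say that $b\in\mathcal A$ has \emph{type $C$} if $b=\Nm_Pu$ with $\Nm_Cu\in X$. Let $b_1,\dots,b_l$ be elements, each of some type, which generate the submodule $\mathcal A_0$ spanned by all such elements.

We have $M^*=\PP^*/X$ and $\mathcal A/\Nm_PX\cong(M^*)_P$. So $\mathcal A/\mathcal A_0$ is the quotient of $(M^*)_P$ by the images of the groups $\hat H^{-1}(C,M^*)$. The torsion of $(M^*)_P$ is $\hat H^{-1}(P,M^*)$. Tate duality, under which corestriction is dual to restriction, therefore gives
\[
\mathcal A/\mathcal A_0\cong(M^P)^*\oplus\Hom(\Sha(M),\Q_p/\Z_p)
\]
as $\Delta$-modules. Choose a basis $(a_i)$ of $\mathcal A$ of $\Delta$-eigenvectors such that $\mathcal A_0=\bigoplus m_i\Z_pa_i$, with each $m_i$ zero or a power of $p$. We attach to $a_i$ an element $\alpha_i\in\hat F^\times$ in the opposite eigenspace, as follows.
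\begin{itemize}
\item The $\alpha_i$ with $m_i=0$ form a basis of $\EE_F$. This is possible by (i).
\item If $m_i>1$, then $\dv\alpha_i=m_i\mathfrak a_i$, where the classes of the $\mathfrak a_i$ are independent eigenvectors of orders $m_i$ in $A_F^0$. This is possible by the hypothesis on $\Sha(M)$.
\item If $m_i=1$, then $\alpha_i$ is trivial.
\end{itemize}
The $\alpha_i$ with $m_i\neq1$ are independent in $F^\times/p$. The element $\pi'=\sum a_i\otimes\alpha_i$ is $\Delta$-invariant, and its divisor has coefficients in $\mathcal A_0$. Averaging over $\Delta$, we may write
\[
\dv\pi'=-\sum_j\sum_{\delta\in\Delta}\delta b_j\otimes\delta\mathfrak b_j,
\]
where the classes of the divisors $\mathfrak b_j$ lie in $A_F^0$.

We claim that there are $\beta_j\in\hat F^\times$ with $\dv\beta_j=\mathfrak b_j+\p_j+\p'_j$ and with the following properties. The $2l$ primes $\p_j,\p_j'$ lie over distinct primes of $k$, which split completely in $F(\mu_{p^a})$ and avoid the supports of the $\alpha_i$ and $\mathfrak b_i$. At $\p_j$ and $\p'_j$, all the $\alpha_i$ and all the $\delta\beta_i$, except $\beta_j$ itself, are $p^a$th powers.

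We choose the $\beta_j$ in turn, by the device used in Lemma \ref{pair}. Fix $j$. We construct primes $\mathfrak l_1,\mathfrak l_2,\dots$ of $F$, over distinct new primes of $k$ split completely in $F(\mu_{p^a})$, and elements $\eta_n$ with $\dv\eta_n=\mathfrak b_j/2+\mathfrak l_n$. Let $s_n(\delta)$ be the $p^a$th power residue symbol of $\delta\eta_n$ at $\mathfrak l_n$. We require:
\begin{enumerate}
\item the $\alpha_i$ and the conjugates of the earlier $\beta_i$ are $p^a$th powers at $\mathfrak l_n$, and the symbol of $\delta\eta_i$ at $\mathfrak l_n$ is $-s_i(\delta)$, for $i<n$ and $\delta\neq1$;
\item $\eta_n$ is a $p^a$th power at all conjugates of the earlier $\p_i,\p_i'$, and the symbol of $\delta\eta_n$ at $\mathfrak l_i$ is $-s_i(\delta)$, for $i<n$ and $\delta\neq1$.
\end{enumerate}
Condition (1) prescribes Frobenius in a Kummer extension. It is consistent because $\delta\eta_i$ is the only element involved which is not a unit at $\delta\mathfrak l_i$. The existence of $\eta_n$ with (2) prescribes the Frobenius of $\mathfrak l_n$ in the $p$-part of a ray class field of $\Delta$-stable conductor prime to $p$. That field meets $F(\mu_{p^a})$ in an unramified extension of $F$. The prescribed element is trivial there, since the class of $\mathfrak b_j$ lies in $A_F^0$. So $\mathfrak l_n$ exists by Lemma \ref{cheb}~b). Choose $i<n$ with $s_i(\delta)=s_n(\delta)$ for all $\delta\neq1$. Then $\beta_j=\eta_i+\eta_n$ proves the claim.

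Put $\pi=\pi'+\sum_{j,\delta}\delta b_j\otimes\delta\beta_j$. Its divisor is $\sum_{j,\delta}\delta b_j\otimes\delta(\p_j+\p'_j)$. Suppose that $\pi(x)$ is divisible by $p$. Taking valuations shows that $b(x)\equiv0\pmod p$ for all $b\in\mathcal A_0$. The independence of the $\alpha_i$ then gives $a_i(x)\equiv0$ for all $i$. Thus $\pi$ is injective on $\PP_P/p$.

Away from the support of $\pi$, a model is given by the section $\Delta\subseteq G$ and Lemma \ref{models}~b). Let $v$ lie below $\p=\p_j$ or $\p'_j$, and write $b_j=\Nm_Pu$ with $\Nm_Cu\in X$. At $\p$, the map $\pi$ equals $b_j\otimes\varpi$ for a uniformizer $\varpi$ of $k_v$, up to $p^a$th powers of units. Let $\Pi^{|C|}=\varpi$, identify $\Gal(k_v(\Pi)/k_v)$ with $C$, and let $\LL_v$ be the induced $G$-algebra. The $C$-map
\[
x\longmapsto\sum_{\gamma\in C}u(\gamma^{-1}x)\,\gamma\Pi
\]
induces a $G$-map $\PP\to\hat\LL_v^\times$. Its valuation is $\Nm_Cu$, which vanishes on $M$, and its norm at $\p$ is $b_j\otimes\varpi$. Lemma \ref{models}~a) now provides a model.
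\end{proof}

\begin{proposition}\label{step}
If there is a solution of level $s<a$, then there are solutions of level $s+1$ with infinitely many different fields.
\end{proposition}
\begin{proof}
Let $(L',\pi')$ be a solution of level $s$. Put $\bar G=G/P_{s+1}$ and $Z=P_s/P_{s+1}$. Let $S$ be a set which is large for $L'$, is ample for $F$, and contains the support of $\pi'$. Choose models $(\LL_v,\pi_v)$ at its finite places. Call a prime \emph{free} if it splits completely in $L'(\mu_{p^a},\pi'(\PP)^{1/p^a})$. Include in $S$ a free prime, and choose its model so that $\LL_v^{P_{s+1}}$ is ramified.

\emph{Step 1: a first extension.} We find a $\bar G$-extension $L_0\supseteq L'$ with $L_0\otimes k_v\cong\LL_v^{P_{s+1}}$ over $L'$ for $v\in S$, and unramified outside $S$ except at free primes.

By Lemma \ref{lift}, the map $\GG_S\to G/P_s$ has a lift $\varphi'$ to $\bar G$. At $v\in S$, the desired local lift differs from $\varphi'$ by a class $d_v\in H^1(k_v,Z)$. By (PT1), it suffices to prove that $\sum_{v\in S}\langle d_v,w\rangle_v=0$ for every $w\in H^1_S(Z^D)$ which is trivial at all free primes.

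Such a $w$ restricts to a class $\alpha\in F^\times/p$. By Chebotarev's theorem, $\alpha$ becomes a $p$th power in the field defining free primes. Now $L'^\times/p^a$ injects into $L'(\mu_{p^a})^\times/p^a$, and $\pi'$ is injective modulo $p$. So Kummer theory shows that $\alpha$ lies in the image of $\PP_{P_s}/p$. Being $P$-invariant, it equals $\Nm_{L'/F}\pi'(x)$ for some $x\in\PP$.

By the projection formula, our sum is, up to the factor $|\Delta|$, the sum of the pairings of $d_v$ with $\pi'(x)$ over the places of $L'$ above $S$. Over $L'$, the class $d_v$ is the difference of two characters. One defines $\LL_v^{P_{s+1}}$, and it kills $\pi'(x)$, which is a local norm. The other is the restriction of the global character $\varphi'|_{\Gamma_{L'}}$, and its contributions add up to zero by reciprocity. Thus $L_0$ exists.

Add to $S$ the new ramified primes. They are free, so by Lemma \ref{models}~a) they too have models with $\LL_v^{P_{s+1}}=L_0\otimes k_v$.

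\emph{Step 2: lifting $\pi'$.} The elements of $\pi'(\PP)$ are local norms from $L_0$ everywhere. By Hasse's norm theorem and the freeness of $\PP$, there is a $G$-map $\pi_0\colon\PP\to\hat L_0^\times$ with $\Nm_Z\circ\pi_0=\pi'$. Choose a finite set $R_0$ of primes outside $S$, split completely in $L_0$, which generates a sufficiently large ray class group of $L_0$. Then $\hat L_0^\times$ maps onto the direct sum $\mathcal J$ of the following modules:
\begin{itemize}
\item for $v\in S$, the $p$-completion of $(L_0\otimes k_v)^\times$ modulo $p^a$th powers of units;
\item the divisors supported outside $S\cup R_0$.
\end{itemize}
Compare $\pi_0$ with $\Nm_{P_{s+1}}\circ\pi_v$ at $v\in S$, and with the zero divisor outside $S\cup R_0$. By Hilbert's Theorem 90, the discrepancy is a map $\PP\to\omega\mathcal J$. Lift it to $\omega\hat L_0^\times$ and subtract it from $\pi_0$, which does not change the norm.

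With $\Sigma=S\cup R_0$, the map $\pi_0$ now takes values in $Y=Y(L_0)$. By Lemma \ref{models}~a), the pair $(L_0,\pi_0)$ has models on $S$. Moreover $\pi_0$ is injective on $\PP_{P_{s+1}}/p$. Indeed, the $P$-invariants of this module lie in the image of $\Nm_Z$, we have $\pi_0\circ\Nm_Z=\pi'$, and $L'^\times/p$ injects into $L_0^\times/p$.

\emph{Step 3: correcting the valuations at $R_0$.} The submodule $Y_1=\pi_0(\PP)$ of $Y$ is free over $\Z_p[\bar G]$ and has torsion-free quotient. Hence $Y=Y_1\oplus Y_2$ for some $Y_2$, and $Y_1^*=(\PP^*)^{P_{s+1}}$. Above each prime of $R_0$ choose a prime $\rr$ of $L_0$. As $\pi'$ is a unit there, $\val_\rr|_{Y_1}$ is killed by $\Nm_Z$, so it lies in $\omega Y_1^*$. Therefore, as $h$ runs over the small maps, $(\val+h)_\rr$ can be any element of
\begin{equation}\label{coset}
\omega\Nm_{P_{s+1}}X\ \oplus\ \bigl(\val_\rr|_{Y_2}+\omega Y_2^*\bigr).
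\end{equation}
We claim that these elements can be chosen so that $\val+h$ has finite cokernel.

Tensor with $\Q_p$, and put $e=\Nm_Z/p$. On the $e$-parts, $\val+h$ equals $\val$, which is onto. Let $M_1\subseteq Y\otimes\Q_p$ be the span of $\pi_0(M)$, and put $W=(Y\otimes\Q_p)/M_1$. By (i) and the Dirichlet--Herbrand theorem, $M_1\cong\EE_{L_0}\otimes\Q_p$, so $W\cong D\otimes\Q_p$. The valuations above $S$ vanish on $M_1$, because of the models. They map $W$ onto $(D/D_0)\otimes\Q_p$, with kernel $W_0\cong D_0\otimes\Q_p$. The choices \eqref{coset} give a coset of a full lattice in
\[
\Hom_{\bar G}\bigl((1-e)W,\ (1-e)D_0\otimes\Q_p\bigr).
\]
By semisimplicity, some element of this space is bijective on $(1-e)W_0$. This is a Zariski-open condition, so it holds at some point of the coset. The claim follows.

Apply Proposition \ref{perturb} to this $h$, and put $\pi=\iota\circ\pi_0$. Since $\iota$ is an isomorphism, $\pi$ is injective on $\PP_{P_{s+1}}/p$. Models of $(L,\pi)$ exist by Lemma \ref{models}: use a) on $S$ and at the new ramified primes, c) and \eqref{coset} on $R_0$, and b) elsewhere. So $(L,\pi)$ is a solution of level $s+1$. The field $L$ ramifies outside $S$, and $S$ can be arbitrarily large, so there are infinitely many such fields.
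\end{proof}

\begin{theorem}\label{main}
If $M\cong\EE_L$ for a tame $G$-extension $L$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(M\oplus\Z_p)\otimes\Q_p\cong\bigoplus_{v\mid\infty}\Q_p[G/\Delta_v]$;
\item $\Sha(M)$ is isomorphic to a $\Delta$-submodule of $A_F$.
\end{enumerate}
Conversely, if $M$ satisfies \textup{(i)} and $\Sha(M)$ is isomorphic to a $\Delta$-submodule of $A_F^0$, then $M\cong\EE_L$ for infinitely many tame $G$-extensions $L$.
\end{theorem}
\begin{proof}
The first assertion is the Dirichlet--Herbrand theorem together with Proposition \ref{nec}. For the converse, Propositions \ref{base} and \ref{step} give solutions $(L,\pi)$ of level $a$ with infinitely many fields $L$. The models show that $L/F$ is unramified above $p$, hence tame, and that $\pi(M)\subseteq\EE_L$. Both $M/p\to\PP/p$ and $\PP/p\to L^\times/p$ are injective, so $M/p\to\EE_L/p$ is injective. The two lattices have the same rank by (i). Hence $\pi\colon M\to\EE_L$ is an isomorphism.
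\end{proof}

\begin{corollary}\label{corQ}
Let $G\neq1$ be a finite $p$-group, with $p$ odd. A $\Z_p[G]$-lattice $M$ is the $p$-adic unit group of a tame $G$-extension of $\Q$ if and only if $(M\oplus\Z_p)\otimes\Q_p\cong\Q_p[G]$ and $\Sha(M)=0$. Infinitely many $G$-extensions of $\Q$ have a local Minkowski unit at $p$.
\end{corollary}
\begin{proof}
Take $F=k=\Q$ in the theorem. For $M=\Z_p[G]/(\Nm_G)$ and $H\subseteq G$, we have $H^1(H,M)=\Hom(H,\Q_p/\Z_p)$. A character which is trivial on all cyclic subgroups is trivial, so $\Sha(M)=0$.
\end{proof}

\begin{remark}
Let $G$ be a $p$-group, and let $k$ have unit rank $r$ and not contain $\mu_p$. The same argument realizes $\Z_p[G]/(\Nm_G)\oplus\Z_p[G]^r$ over $k$. By contrast, for the augmentation ideal $I_G$ one has $H^1(H,I_G)=\Z/|H|$, so $\Sha(I_G)$ is cyclic of order $|G|/\exp G$. If $A_k^0=A_k$, the lattice $I_G\oplus\Z_p[G]^r$ thus occurs in a tame extension of $k$ exactly when $k$ has an ideal class of that order. In particular $I_G$ occurs in a tame extension of $\Q$ only for cyclic $G$.
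\end{remark}

\section{Values of the class number ratio}\label{sec5}
Let $\Theta=(n_H)$ be a relation as in \eqref{brauer}. The regulator constant of a $\Z_p[G]$-lattice $M$ is
\[
\mathcal C_\Theta(M)=\prod_H\det\Bigl(\tfrac1{|H|}\langle\ ,\ \rangle\Bigm|M^H\Bigr)^{n_H},
\]
for any nondegenerate invariant pairing. Its $p$-adic valuation does not depend on the choices made \cite{DD}.

\begin{corollary}\label{pgroups}
Let $G\neq1$ be a $p$-group, and assume that $\mu_p\not\subseteq k$ and $A_k^0=A_k$. As $L$ runs through the tame $G$-extensions of $k$, the integer $v_p(\prod_Hh_{L^H}^{n_H})$ takes exactly the values $\frac12v_p\bigl(\mathcal C_\Theta(\Z_p)/\mathcal C_\Theta(M)\bigr)$, where $M$ runs through the finitely many lattices satisfying \textup{(i)} and \textup{(ii)}.
\end{corollary}
\begin{proof}
We repeat the computation of \cite[Proposition 2.15]{Ba}. The constant of the unit lattice may be computed with the real pairing given by the logarithmic embedding. Archimedean places split in $L/k$, and $L$ has no $p$-torsion units. So, up to a rational factor prime to $p$, the determinant at $H$ is $R_{L^H}^2(r+1)|G|/|H|$, where $r=\rk\OO_k^\times$. Since $\sum n_H=0$, formula \eqref{brauer} gives the stated value with $M=\EE_L$. Now apply Theorem \ref{main}.
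\end{proof}

\begin{corollary}\label{dihedral}
Let $q\geq3$ be odd and let $F/k$ be a quadratic extension with $w_F$ prime to $q$. Put $r_+=\rk\OO_k^\times$ and $r_-=\rk\OO_F^\times-r_+$. Let $L\supseteq F$ run through the dihedral extensions of $k$ of degree $2q$, and let $K\subseteq L$ have degree $q$ over $k$. Then the values of $h_Lh_k^2/(h_Fh_K^2)$ are exactly the positive rational numbers $c$ such that
\[
-(r_-+1)\,v_\ell(q)\leq v_\ell(c)\leq r_+\,v_\ell(q)\qquad\text{for every prime }\ell.
\]
Each value is taken infinitely often.
\end{corollary}
\begin{proof}
Write $\hat h^i$ for the order of Tate cohomology. By \cite[Theorem 3.14]{CN}, the ratio equals $\hat h^0/\hat h^{-1}$ for $\Gal(L/k)$ acting on $\OO_L^\times\otimes\Z[\frac12]$. It is therefore supported on the primes dividing $q$. If $p^n$ divides $q$ exactly, its $p$-part depends only on the subextension of degree $2p^n$. These subextensions can be chosen independently and composed over $F$. So we may assume that $q=p^n$ and $G=P\rtimes\Delta$, with $P$ cyclic. The valuation of the ratio is then $\gamma(\EE_L)$, where
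\[
\gamma(M)=v_p\bigl(\hat h^0(G,M)/\hat h^{-1}(G,M)\bigr).
\]

Let $M=\EE_L$. The plus and minus parts of $\hat H^0(P,M)$ have orders at most $q^{r_+}$ and $q^{r_-}$, and the plus part is $\hat H^0(G,M)$. The Herbrand quotient of units gives $\hat h^{-1}(G,M)\leq\hat h^{-1}(P,M)=q\,\hat h^0(P,M)$. Hence $-(r_-+1)n\leq\gamma(M)\leq r_+n$.

As $P$ is cyclic, $\Sha(M)=0$ for every lattice $M$. By Theorem \ref{main}, it remains to find a lattice satisfying (i) for each value of $\gamma$ in this range. Write $\Q_p[G/\Delta]=1+\rho$, and let $\epsilon$ be the sign character. Condition (i) asks for the representation
\[
r_+(1+\rho)+r_-(\epsilon+\rho)+\rho.
\]
For $0\leq j\leq n$, let $D_j\supseteq\Delta$ be the subgroup of order $2p^j$. Put
\[
T_j=\Z_p[G/D_j],\qquad I_j=\Ker(\Z_p[G/\Delta]\to T_j),\qquad J_j=\Ker(T_j\to\Z_p).
\]
Shapiro's lemma gives $\gamma(T_j)=j$ and $\gamma(\epsilon\otimes T_j)=0$. Since $\Z_p[G/\Delta]$ is projective, dimension shifting gives $\gamma(I_j)=0$ and $\gamma(\epsilon\otimes I_j)=-j$. Finally $\gamma(J_j)=0$, because $\hat H^{-2}(G,\Z_p)$, $\hat H^{-1}(G,\Z_p)$ and $\hat H^{-1}(G,T_j)$ vanish and $\hat H^0(G,T_j)\to\hat H^0(G,\Z_p)$ is injective. Thus the lattices
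\[
T_j\oplus I_j,\qquad(\epsilon\otimes T_j)\oplus(\epsilon\otimes I_j),\qquad J_j\oplus(\epsilon\otimes I_j)
\]
span $1+\rho$, $\epsilon+\rho$ and $\rho$, and have $\gamma$ equal to $j$, $-j$ and $-j$. Taking $r_+$ summands of the first kind, $r_-$ of the second and one of the third, we obtain every integer in the range.
\end{proof}

\begin{remark}
For these fields $F$, the bounds of \cite[Corollary 3.15]{CN} are $-(r_++r_-+1)v_\ell(q)$ and $r_+v_\ell(q)$. So the upper bound there is always attained, and the lower bound is attained exactly when $k$ has unit rank zero. In particular the bounds of \cite{CN} over $\Q$ are optimal for every odd $q$.
\end{remark}

\begin{thebibliography}{NSW}
\bibitem[Ba]{Ba} A.~Bartel, \emph{On Brauer--Kuroda type relations of $S$-class numbers in dihedral extensions}, J. Reine Angew. Math. \textbf{668} (2012), 211--244.
\bibitem[BL]{BL} Z.~Bouazzaoui and D.~Lim, \emph{On the Galois structure of units in totally real $p$-rational number fields}, arXiv:2311.13525.
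\bibitem[Bra]{Bra} R.~Brauer, \emph{Beziehungen zwischen Klassenzahlen von Teilk\"orpern eines galoisschen K\"orpers}, Math. Nachr. \textbf{4} (1951), 158--174.
\bibitem[Bu]{Bu} D.~Burns, \emph{On the Galois structure of units in number fields}, Proc. London Math. Soc. \textbf{66} (1993), 71--91.
\bibitem[BLM]{BLM} D.~Burns, D.~Lim and C.~Maire, \emph{On the existence of Minkowski units}, arXiv:2401.00181.
\bibitem[Ca]{Ca} L.~Caputo, \emph{Regulator constants and cohomology}, arXiv:2603.01310.
\bibitem[CN]{CN} L.~Caputo and F.~A.~E.~Nuccio, \emph{Class number formula for dihedral extensions}, Glasg. Math. J. \textbf{62} (2020).
\bibitem[DD]{DD} T.~Dokchitser and V.~Dokchitser, \emph{Regulator constants and the parity conjecture}, Invent. Math. \textbf{178} (2009), 23--71.
\bibitem[Ja]{Ja} J.-F.~Jaulent, \emph{Unit\'es et classes dans les extensions m\'etab\'eliennes de degr\'e $n\ell^s$ sur un corps de nombres alg\'ebriques}, Ann. Inst. Fourier \textbf{31} (1981).
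\bibitem[KO]{KO} T.~Kataoka and M.~Ozaki, \emph{Construction of a $p$-extension of number fields whose unit group has prescribed Galois module structure}, arXiv:2603.17395.
\bibitem[LL]{LL} W.~Lee and D.~Lim, \emph{Local Minkowski units in non-abelian extensions with cyclic Sylow $p$-subgroups}, arXiv:2608.13312.
\bibitem[Mos]{Mos} N.~Moser, \emph{Unit\'es et nombre de classes d'une extension galoisienne di\'edrale de $\Q$}, Abh. Math. Sem. Univ. Hamburg \textbf{48} (1979), 54--75.
\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[SW]{SW} A.~Schmidt and K.~Wingberg, \emph{\v Safarevi\v c's theorem on solvable groups as Galois groups}, arXiv:math/9809211.
\bibitem[Sm]{Sm} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, J. Amer. Math. Soc. \textbf{39} (2026).
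\end{thebibliography}
\end{document}
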